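\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{theoman}{Theorem}
\renewcommand{\thetheoman}{\Roman{theoman}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\mc}{\mathrm{e}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Durfee's conjecture for non-degenerate singularities]{On Durfee's conjecture for Newton non-degenerate singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
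We prove Durfee's conjecture $n!\,p_g\le\mu$ for every Newton non-degenerate isolated hypersurface singularity in $n\ge3$ variables, without any assumption on the size or shape of the Newton diagram. As a consequence we obtain a strict inequality of the same type for the spectral genus. The proof compares parallel sections of the region below the diagram by means of the divergence theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $\R^n_+$ be the non-negative orthant, let $e_1,\dots,e_n$ be the standard basis, and put $\one=e_1+\dots+e_n$ and $[n]=\{1,\dots,n\}$. Inequalities between vectors are meant coordinatewise. For $J\subseteq[n]$ we set $L_J=\{x: x_j=0\text{ for }j\in J\}$, and $\vol_k$ is the $k$-dimensional volume. By $\Pol^n$ we denote the family of polyhedra
\[
 P=\{x\in\R^n_+:\ip wx\ge1\text{ for all }w\in W\},
\]
where $W$ is a finite non-empty set of vectors with positive entries. We always take $W=W(P)$ irredundant, so that it corresponds to the compact facets of $P$. Their union is the \emph{diagram} of $P$, and
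\[
 A(P)=\{x\in\R^n_+:\ip wx\le1\text{ for some }w\in W\}
\]
is the region below it. If all vertices of $P$ lie in $\Z^n$, then $P$ is a \emph{lattice polyhedron}.

Two basic invariants of an isolated singularity $f:(\C^n,0)\to(\C,0)$ are its Milnor number $\mu(f)=\dim\C\{x\}/(\partial_1f,\dots,\partial_nf)$ and its geometric genus $p_g(f)$. In 1978, Durfee \cite{Durfee} conjectured that $6p_g\le\mu$ for $n=3$. The conjecture and its extension to all $n\ge3$ (see \cite{KN,YZ}) read
\begin{equation}\label{eq:durfee}
 n!\,p_g(f)\le\mu(f).
\end{equation}
The constant $n!$ cannot be increased, since $x_1^d+\dots+x_n^d$ has $p_g=\binom dn$ and $\mu=(d-1)^n$. For $n=3$ the conjecture is known, among other cases, for double points \cite{Tomari}, for triple points \cite{Ashikaga}, for suspensions of plane curves \cite{Nemethi}, and when the exceptional set of the minimal resolution has non-negative Euler number \cite{Enokizono}.

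The Newton polyhedron $\Gamma_+(f)$ is the convex hull of the sets $m+\R^n_+$, where $x^m$ runs through the monomials of $f$. The germ is \emph{convenient} if $\Gamma_+(f)$ meets all coordinate axes, that is, if $\Gamma_+(f)\in\Pol^n$. It is \emph{(Newton) non-degenerate} if for each compact face the corresponding part of $f$ has no critical point in $(\C^*)^n$. For a given Newton polyhedron this holds for generic coefficients, and then both invariants can be read off from $P=\Gamma_+(f)$. Put
\[
 \G(P)=\#\bigl(A(P)\cap\Z^n_{\ge1}\bigr),\qquad
 \nu(P)=\sum_{J\subseteq[n]}(-1)^{|J|}(n-|J|)!\,\vol_{n-|J|}(A(P)\cap L_J).
\]

\begin{theoman}[Kouchnirenko \cite{Kou}; Merle and Teissier \cite{MT}]\label{thm:KMT}
Let $f$ be convenient and non-degenerate, and let $P=\Gamma_+(f)$. Then $\mu(f)=\nu(P)$ and $p_g(f)=\G(P)$.
\end{theoman}

In this class, \eqref{eq:durfee} is thus a lattice point inequality. The case of a single facet leads to lattice points in real simplices, and it was settled by Xu and Yau for $n=3$ and by Yau and Zhang in general.

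\begin{theoman}[\cite{XY,YZ}]\label{thm:YZ}
Inequality \eqref{eq:durfee} holds for weighted homogeneous isolated singularities in $n\ge3$ variables.
\end{theoman}

For diagrams of arbitrary shape, Kerner and N\'emethi obtained an asymptotic result.

\begin{theoman}[\cite{KN}]\label{thm:KN}
Let $n\ge3$ and let $P\in\Pol^n$ be a lattice polyhedron. For all sufficiently large integers $d$, \eqref{eq:durfee} holds for the non-degenerate germs with Newton polyhedron $dP$.
\end{theoman}

To our knowledge, the non-degenerate case has remained open in general, already for $n=3$. The purpose of this paper is to settle it.

\begin{theo}\label{thm:main}
Let $n\ge3$ and let $f:(\C^n,0)\to(\C,0)$ be a Newton non-degenerate isolated singularity. Then
\[
 n!\,p_g(f)\le\mu(f).
\]
For $n\ge4$ the inequality is strict.
\end{theo}

The conjecture for degenerate germs is not decided here.

Eriksson and Freixas i Montplet \cite{EF} introduced the \emph{spectral genus} $\widetilde p_g(f)=\sum(1-\alpha)$, where the sum runs over the spectral numbers $\alpha<1$ and the spectrum is normalized to lie in $(0,n)$. They conjectured that $(n+1)!\,\widetilde p_g\le\mu-1$, and they observed that a weaker inequality follows from \eqref{eq:durfee} by suspension. Their argument and our estimates give the following strict form of that weaker inequality.

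\begin{corollary}\label{cor:spectral}
Let $n\ge2$ and let $f:(\C^n,0)\to(\C,0)$ be a Newton non-degenerate isolated singularity. Then $(n+1)!\,\widetilde p_g(f)<\mu(f)$.
\end{corollary}

Our method comes from the study of subspace concentration. Building on \cite{BH,HL}, Eller and Henk \cite{EH} use the divergence theorem to express the mass of a dual curvature measure on a subspace through a directional derivative of a section function. They then bound this derivative by an inclusion between parallel sections. We apply the same two steps to the non-convex set $A(P)$. For $J\subseteq[n]$ and $u\in\R^n_+$ let
\begin{equation}\label{eq:defg}
 g_J(u)=\vol_{n-|J|}\bigl(A(P)\cap(u+L_J)\cap(u+\R^n_+)\bigr).
\end{equation}
Both $\mu/n!$ and $\G(P)$ can be estimated by $\vol_n(A(P))$ minus boundary terms, and these terms are directional derivatives of $g_\emptyset$. The divergence theorem distributes them over the facets, and an inclusion between parallel sections limits how fast they decay. For $n\ge4$ this leaves an inequality in one real variable.

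Let $H(P)$ be the largest coordinate of a point in $A(P)\cap\Z^n_{\ge1}$, with $H(P)=0$ if there is no such point. The next result does not require non-degeneracy.

\begin{theo}\label{thm:high}
For every $n\ge4$ there is a constant $c_n>0$ such that every convenient isolated singularity $f$ in $n$ variables with $P=\Gamma_+(f)$ satisfies
\[
 \mu(f)\ge n!\,\G(P)+c_nH(P).
\]
\end{theo}

For $n=3$ the two sides of \eqref{eq:durfee} agree to second order for homogeneous germs, so there is almost no room for error. Here we sum over the integral sections instead of integrating.

\begin{theo}\label{thm:three}
Let $P\in\Pol^3$ be a lattice polyhedron with $\G(P)>0$. Then $\nu(P)\ge6\,\G(P)$, and also $\nu(P)>6\,\G(P)+\frac1{12}H(P)-\frac32$.
\end{theo}

Section \ref{sec:prelim} collects the facts on covolumes and section functions that we need. Theorem \ref{thm:high} is proved in Section \ref{sec:high} and Theorem \ref{thm:three} in Section \ref{sec:three}. Theorem \ref{thm:main} and Corollary \ref{cor:spectral} are deduced in Section \ref{sec:final}.

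\section{Preliminaries and Notation}\label{sec:prelim}

We write $g_j$, $g_{ij}$, $L_j$ for $g_{\{j\}}$, $g_{\{i,j\}}$, $L_{\{j\}}$, and $t_+=\max\{t,0\}$. The hyperplanes $L_j$ are called \emph{walls}. For a positive vector $w$ let $|w|_1=\sum_jw_j$ and $v_P(w)=\min_{x\in P}\ip wx$.

The function $n!\vol_n(A(\cdot))$ on $\Pol^n$ is a homogeneous polynomial with respect to Minkowski addition. Its polarization is the \emph{mixed covolume} $\mc(K_1,\dots,K_n)$, and $\mc(K)=\mc(K,\dots,K)=n!\vol_n(A(K))$. For the following standard facts see \cite{KK,KT,Schneider} and \cite[Chapter 17]{HS}.

\begin{prop}\label{prop:mixed}
Let $K_1,\dots,K_n\in\Pol^n$.
\begin{enumerate}
\item Let $u$ run through the inner unit normals of the compact facets of $K_2+\dots+K_n$, and let $S(u)\ge0$ be the $(n-1)$-dimensional mixed volume of the corresponding faces of $K_2,\dots,K_n$. Then
\[
 \mc(K_1,\dots,K_n)=(n-1)!\sum_uv_{K_1}(u)S(u).
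\]
In particular, enlarging a $K_i$ does not increase the mixed covolume.
\item (Teissier, Rees--Sharp) $\mc(K_1,\dots,K_n)^n\le\mc(K_1)\cdots\mc(K_n)$.
\item If $h_1,\dots,h_n\in\C\{x\}$ have an isolated common zero at $0$ and $\Gamma_+(h_i)\subseteq K_i$, then $\dim\C\{x\}/(h_1,\dots,h_n)\ge\mc(K_1,\dots,K_n)$.
\end{enumerate}
\end{prop}

Part (3) is the local Bernstein inequality. For non-integral $K_i$ one applies it to the monomial ideals generated by the lattice points of the $K_i$, and then uses monotonicity.

Now let $P\in\Pol^n$, $J\subsetneq[n]$ and $d=n-|J|$. To each compact facet of $P\cap L_J$ we assign one vector $w\in W(P)$ defining it. Let $C_J(w)$ be the convex hull of this facet and the origin, and let $V_J(w)$ be its $d$-dimensional volume. For the remaining $w$ put $V_J(w)=0$. The cones $C_J(w)$ tile $A(P)\cap L_J$.

\begin{lemma}\label{lem:sections}
The function $g_J$ is continuous and non-increasing in each variable. If $d\ge2$ and $a\notin J$, then
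\begin{enumerate}
\item $\partial_ag_J=-g_{J\cup\{a\}}$,
\item $g_J(0)=\sum_wV_J(w)$ and $g_{J\cup\{a\}}(0)=d\sum_ww_aV_J(w)$,
\item $g_J(u)\ge\sum_w(1-\ip wu)^dV_J(w)$, provided that $\ip wu\le1$ for all $w\in W(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $A(P)$ is a finite union of simplices $\{x\ge0:\ip wx\le1\}$ with $w>0$. This gives continuity and monotonicity, and (1) is Fubini's theorem.

For (2) we apply the divergence theorem to the constant field $e_a$ on $A(P)\cap L_J$. The flux through the facet assigned to $w$ is $d\,w_aV_J(w)$. The only other boundary piece with non-zero flux is $A(P)\cap L_{J\cup\{a\}}$.

For (3) note that the section in \eqref{eq:defg} contains the sets $u+(1-\ip wu)C_J(w)$. They do not overlap, because they lie in non-overlapping cones with apex $u$.
\end{proof}

Differentiating in (2) is the only place where a normal vector enters; everything else will be reduced to it and to a planar count, which we describe next. Let $P\in\Pol^2$ and $c\in\{0,\frac12\}$. Choose $z\in P\cap[c,\infty)^2$ such that $m=z_1+z_2$ is minimal. Let $\ell(t)=\min\{y\ge c:(t,y)\in P\}$ and
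\[
 \psi_1(t)=\ell(t)+t-m\quad(c\le t\le z_1),\qquad\psi_1(t)=0\quad(t\ge z_1).
\]
Define $\psi_2$ in the same way with the coordinates interchanged. Both functions are non-negative and convex, and
\begin{equation}\label{eq:planar}
 g_\emptyset(c,c)=\tfrac12(m-2c)^2+\int_c^\infty(\psi_1+\psi_2)\dint t,\qquad g_j(c,c)=m-2c+\psi_j(c).
\end{equation}

\begin{lemma}\label{lem:planar}
With $N=\lfloor z_1\rfloor+\lfloor z_2\rfloor$ we have
\[
 \G(P)\le Nm-\binom{N+1}2+\sum_{i\ge1}\bigl(\psi_1(i)+\psi_2(i)\bigr).
\]
\end{lemma}
\begin{proof}
Every point $(i,j)$ counted by $\G(P)$ satisfies $i\le z_1$ or $j\le z_2$. A column $i\le z_1$ contains at most $\ell(i)=m-i+\psi_1(i)$ such points, and likewise for the rows $j\le z_2$. The $\lfloor z_1\rfloor\lfloor z_2\rfloor$ points $(i,j)\le z$ are counted twice. Adding up gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:high}}\label{sec:high}

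Let $n\ge4$. For $Q\in\Pol^n$ and $u\in\R^n_+$ put $Q_u=(Q-u)\cap\R^n_+$. If $\Gamma_+(f)\subseteq Q$ and $e_j\notin Q$ for all $j$, then $\Gamma_+(\partial_jf)\subseteq Q_{e_j}\in\Pol^n$. So Proposition \ref{prop:mixed} (3) yields
\begin{equation}\label{eq:bernstein}
 \mu(f)\ge\mc(Q_{e_1},\dots,Q_{e_n}).
\end{equation}
This allows us to discard the facets that are irrelevant for the lattice point count.

\begin{lemma}\label{lem:reduce}
Let $P\in\Pol^n$ be a lattice polyhedron with $\one\notin P$. There is a $Q\in\Pol^n$ such that $P\subseteq Q$, $A(P)\cap\Z^n_{\ge1}\subseteq A(Q)$, and
\begin{equation}\label{eq:weights}
 w_j\le\tfrac12\quad\text{and}\quad|w|_1\le1\qquad\text{for all }w\in W(Q),\ j\in[n].
\end{equation}
\end{lemma}
\begin{proof}
Let $Q$ be defined by those compact facets of $P$ that contain a point with all coordinates greater than $1$. For such a facet $|w|_1<1$. For each $j$ it has a vertex whose $j$-th coordinate is at least $2$, and so $w_j\le\frac12$.

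If $x\ge\one$ and $x\notin P$, then the ray $x+\R_{>0}\one$ meets one of these facets, and hence $x\in A(Q)$. Every point $x\ge\one$ of $A(P)$ is a limit of such points, as one sees by moving it towards $\one$.
\end{proof}

In the next two lemmas $Q$ satisfies \eqref{eq:weights}, and $g_J$ and $V_J$ refer to $Q$. We use the constants
\[
 \kappa=\int_0^1(1-t)\Bigl(1-\frac t2\Bigr)^{n-2}\dint t=\frac{2(n-2)+2^{2-n}}{n(n-1)},\quad
 \theta=2-\sqrt2,\quad\tau=1-\frac{2\theta}n.
\]

\begin{lemma}\label{lem:lower}
We have
\[
 \frac{\mc(Q_{e_1},\dots,Q_{e_n})}{n!}\ge g_\emptyset(0)-\frac1n\sum_{j=1}^n\sum_w\bigl(1-\kappa(|w|_1-w_j)\bigr)V_j(w).
\]
\end{lemma}
\begin{proof}
Let $E(t_1,\dots,t_n)=\mc(Q_{t_1e_1},\dots,Q_{t_ne_n})$ on $[0,1]^n$, so that $E(0)=n!\,g_\emptyset(0)$. The inclusion $Q_{(t_j+\varepsilon)e_j}+\varepsilon e_j\subseteq Q_{t_je_j}$ shows that raising $t_j$ by $\varepsilon$ lowers $v_{Q_{t_je_j}}(u)$ by at most $\varepsilon u_j$. By Proposition \ref{prop:mixed} (1), $E$ therefore drops by at most
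\[
 \varepsilon\,(n-1)!\sum_uu_jS(u)=\varepsilon\,\mc\bigl((Q_{t_ae_a}\cap L_j)_{a\ne j}\bigr).
\]
Here $S$ is formed from the polyhedra with index $a\ne j$. The identity is the polarized form of Lemma \ref{lem:sections} (2), and its right-hand side is a mixed covolume in $L_j$. By Proposition \ref{prop:mixed} (2) and the arithmetic-geometric mean inequality, it is at most $\varepsilon\,(n-2)!\sum_{a\ne j}g_j(t_ae_a)$. We raise the variables from $0$ to $1$ in turn, in steps of size $\varepsilon$, and let $\varepsilon\to0$. This gives
\begin{equation}\label{eq:tele}
 \frac{E(\one)}{n!}\ge g_\emptyset(0)-\frac1{n(n-1)}\sum_j\sum_{a\ne j}\int_0^1g_j(te_a)\dint t.
\end{equation}
Since $w_a\le\frac12$, Lemma \ref{lem:sections} (3) gives $g_{aj}(te_a)\ge(1-t/2)^{n-2}g_{aj}(0)$. With parts (1) and (2) of that lemma we obtain
\[
 \int_0^1g_j(te_a)\dint t=g_j(0)-\int_0^1(1-t)g_{aj}(te_a)\dint t\le\sum_w\bigl(1-\kappa(n-1)w_a\bigr)V_j(w).
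\]
Inserting this in \eqref{eq:tele} finishes the proof.
\end{proof}

For $0\le s\le1$ let
\[
 \phi(s)=\frac n2\int_0^\tau\Bigl(1-\frac{ts}2\Bigr)^{n-1}\dint t=\frac{1-(1-\tau s/2)^n}s,
\]
where the last expression is valid for $s>0$.

\begin{lemma}\label{lem:upper}
We have
\[
 \G(Q)\le g_\emptyset(0)-\frac1n\sum_{j=1}^n\sum_w\phi(|w|_1)V_j(w).
\]
\end{lemma}
\begin{proof}
Put $h=\frac12\one$. We first show that every planar $P\in\Pol^2$, with its own section functions, satisfies
\begin{equation}\label{eq:twodim}
 \G(P)\le g_\emptyset(h)+\frac\theta2\bigl(g_1(h)+g_2(h)\bigr).
\end{equation}
We may assume $\G(P)>0$. Use Lemma \ref{lem:planar} with $c=\frac12$, and put $t=m-1\ge0$. By convexity, $\sum_{i\ge1}\psi_j(i)\le\int_{1/2}^\infty\psi_j$, and so \eqref{eq:planar} gives
\[
 \G(P)-g_\emptyset(h)\le Nt-\binom N2-\frac{t^2}2.
\]
If $N\ge2$, the right-hand side is at most $\bigl(N-\sqrt{N(N-1)}\bigr)t\le\theta t$, and $t\le g_j(h)$ for $j=1,2$. If $N\le1$, it is at most $\frac12<\theta$. Moreover, some $w\in W(P)$ has $w_1+w_2\le1$, which gives
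\[
 g_1(h)+g_2(h)\ge\tfrac12(1+w_1/w_2)+\tfrac12(1+w_2/w_1)\ge2.
\]
Thus \eqref{eq:twodim} holds in both cases.

Now fix $a\ne b$ and apply \eqref{eq:twodim} to the sections of $Q$ parallel to $e_a$ and $e_b$. For sections that fill the whole quadrant there is nothing to count. The length of $A(Q)\cap\{x_b\ge\frac12\}$ along a line in direction $e_b$ is a convex function of the other coordinates, and the same holds for $a$. Hence each of the three terms in \eqref{eq:twodim} is a convex function of the remaining $n-2$ coordinates. Its value at a lattice point is at most its integral over the unit cube centered there. Summation over $\Z_{\ge1}^{n-2}$ gives $\G(Q)\le g_\emptyset(h)+\frac\theta2(g_a(h)+g_b(h))$, and averaging over all pairs yields
\[
 \G(Q)\le g_\emptyset(h)+\frac\theta n\sum_jg_j(h).
\]
By Lemma \ref{lem:sections} (1),
\[
 g_\emptyset(h)-g_\emptyset(0)=\int_0^1\ip{\nabla g_\emptyset(th)}h\dint t=-\frac12\sum_j\int_0^1g_j(th)\dint t.
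\]
Monotonicity and $\theta/n=(1-\tau)/2$ give $\frac\theta ng_j(h)\le\frac12\int_\tau^1g_j(th)\dint t$. Therefore
\[
 \G(Q)\le g_\emptyset(0)-\frac12\sum_j\int_0^\tau g_j(th)\dint t,
\]
and it remains to apply Lemma \ref{lem:sections} (3).
\end{proof}

\begin{lemma}\label{lem:scalar}
For $n\ge4$ and $0\le s\le1$ we have $\phi(s)>1-\kappa\,(s-\frac12)_+$.
\end{lemma}
\begin{proof}
The function $\phi$ is convex and decreasing. So it suffices to show that its tangent at $s=1$ exceeds $1-\kappa/2$ at $s=1$ and exceeds $1$ at $s=\frac12$. With $y=1-\tau/2=\frac12+\theta/n$ we have
\[
 \phi(1)=1-y^n,\qquad-\phi'(1)=1-y^n-n(1-y)y^{n-1}.
\]
The two conditions become
\[
 y^n<\kappa/2\qquad\text{and}\qquad y^{n-1}\bigl(3y+n(1-y)\bigr)<1.
\]
For $n=4$ we have $y=1-\sqrt2/4$, so that $y^4<0.175<\frac{17}{96}=\kappa/2$ and $y^3(4-y)<0.91$. For $n\ge5$ we have $y<0.62$. Then $(n-1)y^n<0.37$, while $(n-1)\kappa/2>\frac35$. The second expression is at most $ny^{n-1}<0.74$.
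\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
We may assume $\G(P)>0$, that is, $\one\in A(P)$.

Suppose first that $\one\in P$. Then $\G(P)=H(P)=1$, and some $w\in W(P)$ has $|w|_1=1$. For $Q=\{x\ge0:\ip wx\ge1\}$ we have $Q_{e_j}=(1-w_j)Q$. So \eqref{eq:bernstein} and the arithmetic-geometric mean inequality give
\[
 \mu(f)\ge\prod_j\frac{1-w_j}{w_j}\ge(n-1)^n\ge n!+1.
\]
(For the first of these inequalities see also \cite{Furuya}.)

Now let $\one\notin P$ and take $Q$ from Lemma \ref{lem:reduce}. By Lemma \ref{lem:scalar} and compactness there is a $c_n\in(0,1]$ with $\phi(s)-1+\kappa(s-\frac12)_+\ge c_n$ on $[0,1]$. By \eqref{eq:weights} we have $|w|_1-w_j\ge(|w|_1-\frac12)_+$. Hence \eqref{eq:bernstein} and Lemmas \ref{lem:lower} and \ref{lem:upper} yield
\[
 \mu(f)-n!\,\G(P)\ge\mu(f)-n!\,\G(Q)\ge c_n(n-1)!\sum_jg_j(0).
\]
Finally, there are $w\in W(Q)$ and $i\in[n]$ with $w_i\le1/H(P)$. The set $A(Q)$ contains the simplex $\{x\ge0:\ip wx\le1\}$, so $(n-1)!\,g_j(0)\ge H(P)$ for $j\ne i$.
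\end{proof}

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

Throughout this section $P\in\Pol^3$ is a lattice polyhedron, and $E_je_j$ is its vertex on the $j$-th axis. Thus
\[
 \nu(P)=6g_\emptyset(0)-2\sum_jg_j(0)+\sum_jE_j-1.
\]
For a convex polygon $F\subset\R^3_+$ in a plane $\ip wx=1$ with $w>0$, put
\begin{gather*}
 \sigma(F)=3\vol_3\conv(F\cup\{0\}),\qquad\lambda_j(F)=2\vol_2\conv\bigl((F\cap L_j)\cup\{0\}\bigr),\\
 \rho(F)=2\sigma(F)-\sum_j\lambda_j(F),\qquad\delta(F)=\max_jw_j-\min_jw_j.
\end{gather*}
If $\{a,b,j\}=\{1,2,3\}$, then the projection of $F$ to $L_j$ has area $w_j\sigma(F)$, and the segment $F\cap L_j$ has extent $w_b\lambda_j(F)$ in direction $e_a$. For $x\in F$, the divergence theorem for the radial field centered at $x$ gives
\begin{equation}\label{eq:pyramids}
 2\sigma(F)\ge\sum_jx_j\lambda_j(F).
\end{equation}
Equivalently, the triangles with apex $x$ over the edges $F\cap L_j$ do not overlap.

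\subsection{Summation over parallel sections}

\begin{lemma}\label{lem:facets}
With $F$ running through the compact facets of $P$,
\[
 \nu(P)-6\,\G(P)\ge\frac12\sum_F\delta(F)\rho(F)+\frac1{12}\sum_j(E_j-1).
\]
\end{lemma}
\begin{proof}
Let $E=E_3$ and $P^s=\{(x_1,x_2):(x_1,x_2,s)\in P\}$. Let $l_s$ be the sum of the two axis intercepts of $P^s$, and let $m_s$ be the minimum of $x_1+x_2$ on $P^s$. The section $P^E$ is the whole quadrant. For it, $l_E$, $m_E$ and all mixed covolumes involving it are zero.

\emph{Step 1: the Newton number.} No vertex of $P$ lies strictly between the heights $k-1$ and $k$. So in this range $P^s$ is the Minkowski interpolation of $P^{k-1}$ and $P^k$. Integration gives
\begin{gather*}
 6g_\emptyset(0)=\sum_{k=1}^E\bigl(\mc(P^{k-1})+\mc(P^{k-1},P^k)+\mc(P^k)\bigr),\\
 2g_1(0)+2g_2(0)=l_0+2\sum_{k=1}^El_k.
\end{gather*}
Since $2g_3(0)=\mc(P^0)$ and $E_1+E_2=l_0$, we arrive at
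\begin{equation}\label{eq:nu}
 \nu(P)=\sum_{k=1}^{E-1}\bigl(2\mc(P^k)+\mc(P^{k-1},P^k)-2l_k\bigr)+E-1.
\end{equation}

\emph{Step 2: the lattice points.} Apply Lemma \ref{lem:planar} with $c=0$ to $P^k$, $1\le k<E$. Write $\psi_1(t)=\sum_r\Delta_r(r-t)_+$, where $r>0$ runs through the first coordinates of the vertices of $P^k$ and $\Delta_r\ge0$. With $B(r)=\{r\}(1-\{r\})$, where $\{r\}$ is the fractional part, we have
\[
 2\sum_{i\ge1}(r-i)_+=r^2-r+B(r).
\]
Hence $2\sum_{i\ge1}\psi_1(i)=2\int_0^\infty\psi_1-\psi_1(0)+\beta_{1,k}$, where $\beta_{1,k}=\sum_r\Delta_rB(r)$. The same holds for $\psi_2$ with a term $\beta_{2,k}$. Using $2Nm-N(N+1)\le(m-\frac12)^2$ and \eqref{eq:planar}, we get
\begin{equation}\label{eq:slice}
 2\,\G(P^k)\le\mc(P^k)-l_k+m_k+\tfrac14+\beta_{1,k}+\beta_{2,k}.
\end{equation}

Over an edge of $P^s$ with normal $(w_1,w_2)$, the function $\psi_1$ has slope $-(w_1/w_2-1)_+$. A vertex of $P^k$ with $B(r)\ne0$ lies in the relative interior of a non-horizontal edge of $P$, and $\Delta_r$ is constant along that edge. The end points of the edge are lattice points. So at the integral heights of the half-open edge, $\{r\}$ runs equally often through the multiples of $1/q$ in $[0,1)$, for some integer $q\ge1$. The mean value of $B$ over these numbers is $\frac16(1-q^{-2})$. Consequently $\sum_k\beta_{1,k}$ is at most $\frac16$ times the integral over $s\in[0,E]$ of $\sum_r\Delta_r$, formed for $P^s$. This sum equals $(w_1/w_2-1)_+$, where $w$ belongs to the facet meeting $L_1$ at height $s$. Thus
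\begin{equation}\label{eq:beta}
 \sum_k\beta_{1,k}\le\frac16\sum_F(w_1-w_2)_+\lambda_1(F),
\end{equation}
and symmetrically for $\beta_{2,k}$.

\emph{Step 3: distribution over the facets.} Let the facet $F$ occupy the heights $k_0\le s\le k_1$. Define $\lambda(F,s)$ by the requirement that the section of $F$ at height $s$ has extents $w_2\lambda(F,s)$ and $w_1\lambda(F,s)$ in the directions $e_1$ and $e_2$. Then $\int\lambda(F,s)\dint s=\sigma(F)$.

The compact edges of $P^k$ come from the facets with $k_0<k\le k_1$. Such a facet also meets the height $k-1$, so that $v_{P^{k-1}}-v_{P^k}$ takes the value $w_3$ at $(w_1,w_2)$. It therefore contributes $w_3\lambda(F,k)$ to $\mc(P^{k-1},P^k)-\mc(P^k)$. It contributes $(w_1+w_2)\lambda(F,k)$ to $l_k$ and $\min\{w_1,w_2\}\lambda(F,k)$ to $m_k$. Put $\gamma_3(F)=|w|_1-3\min\{w_1,w_2\}$. The trapezoidal rule is exact for $\lambda(F,\cdot)$, and so
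\begin{multline*}
 \sum_k\bigl(\mc(P^{k-1},P^k)-\mc(P^k)+l_k-3m_k\bigr)\\
 =\sum_F\gamma_3(F)\Bigl(\sigma(F)+\tfrac12\lambda(F,k_1)-\tfrac12\lambda(F,k_0)\Bigr).
\end{multline*}
A horizontal edge of the diagram at positive height is the top edge of one facet and the bottom edge of another. On this edge the products $w_1\lambda$ and $w_2\lambda$ agree for the two facets. By convexity, $w_3\lambda$ is larger for the lower facet. So the edge makes a non-negative contribution, and we drop it. Together with \eqref{eq:nu}, \eqref{eq:slice} and \eqref{eq:beta} this shows
\begin{multline*}
 \nu(P)-6\,\G(P)\ge\tfrac14(E_3-1)\\
 +\sum_F\Bigl(\gamma_3\sigma-\tfrac12\gamma_3\lambda_3-\tfrac12(w_1-w_2)_+\lambda_1-\tfrac12(w_2-w_1)_+\lambda_2\Bigr).
\end{multline*}

We add the three inequalities obtained by permuting the coordinates. For a given facet we may assume $w_1\ge w_2\ge w_3$. Then the coefficient of $\sigma$ is $3(w_1-w_3)=3\delta$. The coefficients of $-\frac12\lambda_1$, $-\frac12\lambda_2$ and $-\frac12\lambda_3$ are
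\[
 3(w_1-w_3),\qquad w_1+2w_2-3w_3,\qquad w_1-2w_2+w_3.
\]
Each of them is at most $3\delta$. Division by $3$ completes the proof.
\end{proof}

\subsection{The corners of the diagram}

Some facets have $\rho(F)<0$, and we now deal with them. Assume $\G(P)>0$. Then $\one\in A(P)$, so the diagram contains a point $x^*\ge\one$. Moreover $\sum_j1/E_j\le1$, which implies
\begin{equation}\label{eq:E}
 E_j\ge2\quad\text{for all }j,\qquad E_1+E_2+E_3\ge9.
\end{equation}

A \emph{cutting edge} for the third axis is an edge of $P$ with end points $(\alpha,0,a)$ and $(0,\beta,b)$, where $\min\{\alpha,\beta\}=1$. The projections of these edges to $L_3$ do not cross. So if there is a cutting edge, then there is an outermost one. The part of the diagram above the corresponding triangle $T=\conv\{(0,0),(\alpha,0),(0,\beta)\}$ is the \emph{corner} $R_3$. The compact facet on the other side of the edge is denoted by $F_3$. The corners $R_1,R_2$ and the facets $F_1,F_2$ are defined analogously, if they exist.

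Say $\alpha=1$. Then $a\ge1$ by \eqref{eq:E}. The only lattice point of $T$ outside $L_1$ is $(1,0)$. Hence all facets in $R_3$ are triangles with apex $(1,0,a)$ and base in $L_1$. In particular, $R_3$ has edges in $L_1$ and in $L_2$, but none in $L_3$, and $x^*\notin R_3$.

It follows that no corner contains another one, and that two corners never cover the diagram. The diagram is a disc, and each corner is cut off from it by a single edge. Since edges do not cross, different corners have no common facet, and no $F_j$ lies in a corner.

\begin{lemma}\label{lem:outside}
Let $F$ be a compact facet which lies in no corner, and let $I=\{j:F=F_j\}$. Then $\rho(F)\ge\sum_{j\in I}1/w_j$.
\end{lemma}
\begin{proof}
Let $D$ be the triangle in which the plane of $F$ meets $\R^3_+$. For $j\in I$, the outermost cutting edge is a chord of $D$, and it cuts off a triangle $D_j$ at the $j$-th axis. Let $\widehat F$ be the convex polygon $F\cup\bigcup_{j\in I}D_j$. For $j=3$ and $\alpha=1$ we have $2\sigma(D_3)=\lambda_1(D_3)=\beta/w_3$ and $\lambda_2(D_3)=1/w_3$. Hence $\rho(\widehat F)=\rho(F)-\sum_{j\in I}1/w_j$, and we have to show that $\rho(\widehat F)\ge0$. By \eqref{eq:pyramids} it suffices to find a point $x\in\widehat F$ with $x_j\ge1$ for every wall $L_j$ containing an edge of $\widehat F$. If there is at most one such wall, a suitable vertex will do.

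Suppose that there are exactly two such walls, say $L_1$ and $L_2$. Then $I\subseteq\{3\}$, and the projection of $\widehat F$ to $L_3$ is a lattice polygon. Assume that it contains no point $\ge(1,1)$. Then all its vertices lie on the axes, and the outermost ones, $(\alpha',0)$ and $(0,\beta')$, satisfy $\min\{\alpha',\beta'\}=1$. They are joined by the projection of an edge of $F$, which is thus a cutting edge. This gives $F\subseteq R_3$, a contradiction.

Finally, suppose that $\widehat F$ has edges in all three walls and contains no point $\ge\one$. Then all its vertices lie in walls. An edge of $\widehat F$ that is not contained in a wall is an edge of $F$, and it cuts off one vertex of $D$, say the one on the third axis. Its end points are $(\alpha',0,a')$ and $(0,\beta',b')$ with positive integers $\alpha',\beta',a',b'$. Its midpoint is not $\ge\one$, so $\min\{\alpha',\beta'\}=1$. It is therefore a cutting edge, and it is the outermost one because $F\not\subseteq R_3$. But then $3\in I$, and this edge is not an edge of $\widehat F$. We conclude that $\widehat F=D$. So the diagram consists of $F$ and of corners, and $x^*\in F$, again a contradiction.
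\end{proof}

If the corner $R_j$ exists, let $E_j^*e_j$ be the point where the plane of $F_j$ meets the $j$-th axis. Then $E_j^*\le E_j$.

\begin{lemma}\label{lem:lowering}
If $E_3\ge E_3^*+1$, then $P'=\conv(P\cup\{(E_3-1)e_3\})+\R^3_+$ satisfies $\nu(P')=\nu(P)$ and $A(P')\cap\Z^3_{\ge1}=A(P)\cap\Z^3_{\ge1}$.
\end{lemma}
\begin{proof}
We regard the planes of the facets as graphs of affine functions on $L_3$. Let $F\not\subseteq R_3$ be a compact facet. Its function minus that of $F_3$ is non-positive on the hypotenuse of $T$. It is non-negative on the projection of $F$, which lies beyond the hypotenuse. Hence it is non-positive at the origin, and $(E_3-1)e_3$ is not below the plane of $F$. So the diagrams of $P$ and $P'$ differ only above $T$. As $T$ contains no point $\ge(1,1)$, the positive lattice points below them are the same.

Say $\alpha=1$. Above $T$, both diagrams are cones with apex $(1,0,a)$ over a curve in $L_1$. Let $g_1(0)$ decrease by $\eta$ in passing from $P$ to $P'$. Then $g_\emptyset(0)$ decreases by $\eta/3$, $g_2(0)$ by $\frac12$ and $E_3$ by $1$. The other terms of $\nu$ are unchanged, and these four changes cancel.
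\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By repeated use of Lemma \ref{lem:lowering}, which lowers $E_1+E_2+E_3$, we may assume that $\varepsilon_j=E_j-E_j^*<1$ for every corner $R_j$.

Consider $R_3$, say with $\alpha=1$. Each of its facets satisfies $2\sigma=\lambda_1$. Only the facet $F'$ containing $E_3e_3$ has a second edge in a wall. Let $w'$ and $w$ be the vectors defining $F'$ and $F_3$. Then $\rho(F')=-1/w_3'$, and $\rho=0$ for the other facets in $R_3$.

Both planes pass through $(1,0,a)$, so $w_1'/w_3'=w_1/w_3+\varepsilon_3$. Along the second axis, the height of the diagram above the plane of $F_3$ is convex and non-negative. It equals $\varepsilon_3$ at $0$, it vanishes at $\beta$, and it is affine on $[0,1]$. Hence $0\le w_2'/w_3'-w_2/w_3\le\varepsilon_3$. It follows that
\[
 \sum_{F\subseteq R_3}\delta(F)\rho(F)=-\frac{\delta(F')}{w_3'}\ge-\frac{\delta(F_3)}{w_3}-\varepsilon_3.
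\]
The same holds for the other corners. By Lemma \ref{lem:outside}, the facets outside the corners compensate the terms $\delta(F_j)/w_j$. So $\sum_F\delta(F)\rho(F)>-3$, and Lemma \ref{lem:facets} gives
\[
 \nu(P)-6\,\G(P)>\frac1{12}\sum_j(E_j-1)-\frac32.
\]
By \eqref{eq:E} the right-hand side is at least $-1$. The left-hand side is an integer, and hence it is non-negative. The second claim follows since $E_j>H(P)$ for some $j$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:spectral}}\label{sec:final}

We first recall why $f$ may be assumed to be convenient. If $\Gamma_+(f)$ misses the $j$-th axis, we add $x_j^N$ with $N$ large. By finite determinacy the new germ is right equivalent to $f$. Each new compact face is the convex hull of $Ne_j$ and a (possibly empty) compact face of $\Gamma_+(f)$. For large $N$, the affine hull of the latter does not contain $Ne_j$. A suitable operator $\sum_iu_ix_i\partial_i$ therefore maps the corresponding part of the new germ to $x_j^N$. So non-degeneracy is preserved.

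\begin{proof}[Proof of Theorem \ref{thm:main}]
If $p_g(f)=0$, the claim follows from $\mu(f)\ge1$. Otherwise we combine Theorem \ref{thm:KMT} with Theorem \ref{thm:three} for $n=3$, and with Theorem \ref{thm:high} for $n\ge4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spectral}]
Let $f$ be convenient, and put $\varphi(x)=\min_w\ip wx$, where $w$ runs through $W(\Gamma_+(f))$. By \cite{Saito}, the spectral numbers below $1$ are the values $\varphi(m)<1$ with $m\in\Z^n_{\ge1}$. Thus $\widetilde p_g(f)=\sum_m(1-\varphi(m))_+$, and we may assume $\varphi(\one)<1$.

Following \cite{EF}, consider the convenient non-degenerate germ $f_N=f+x_{n+1}^N$. As $N\to\infty$,
\[
 \mu(f_N)=(N-1)\mu(f),\qquad p_g(f_N)=\sum_m\bigl\lfloor N(1-\varphi(m))_+\bigr\rfloor=N\widetilde p_g(f)+O(1).
\]
Moreover $H(\Gamma_+(f_N))\ge N(1-\varphi(\one))-1$. We apply Theorem \ref{thm:three} or Theorem \ref{thm:high} to $f_N$, divide by $N$, and pass to the limit. With $c_3=\frac1{12}$ this gives
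\[
 \mu(f)-(n+1)!\,\widetilde p_g(f)\ge c_{n+1}\bigl(1-\varphi(\one)\bigr)>0.\qedhere
\]
\end{proof}

\end{document}
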